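\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}

\title{The largest gluon-fusion signals of the extended Higgs sector
in the hMSSM and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signals of heavy Higgs bosons are usually predicted at selected parameter
points. We find the extreme values of the gluon-fusion signal over the whole
parameter space, at leading order in QCD and with interference, finite widths
and mixing included. The results hold for the hMSSM and for any number of
colour-singlet spin-0 bosons produced through top and bottom loops, with or
without CP violation. We obtain the best possible limits on the excess and the
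deficit in $gg\to t\bar t$, and the exact joint range of the rates into heavy
quarks and into all other channels. Above 812 GeV, $s$-channel Higgs exchange
cannot raise the $gg\to t\bar t$ cross section by as much as 0.5\%, although it
can lower it by 4.4\% at 1 TeV. For a finite Lorentzian mass resolution we
derive closed-form limits at each $\tan\beta$, valid for all Higgs masses.
\end{abstract}

\noindent PACS: 12.60.Fr, 12.60.Jv, 14.65.Ha, 11.55.-m

\section{Introduction}

Supersymmetry requires a second Higgs doublet. Besides the observed boson $h$,
the minimal model contains a scalar $H$, a pseudoscalar $A$ and a charged pair
$H^\pm$. In the hMSSM \cite{hmssm} their properties follow from $M_A$ and
$\tan\beta$. At small $\tan\beta$ the heavy neutral bosons are produced by gluon
fusion and decay mainly into top quarks. ATLAS and CMS have searched this
channel with the full Run 2 data \cite{atlas,cms}.

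Obikhod and Petrenko \cite{op} asked where the signals of these bosons are
largest. They computed $\sigma\times Br$ at selected points, and for $H$ and $A$
they found large rates in the quark-pair channels at $\tan\beta=2$. A scan of
this kind does not locate the maximum. Moreover, $\sigma\times Br$ is not the
observable in the $t\bar t$ channel, because the signal interferes with the QCD
continuum.

The purpose of this paper is to solve the maximisation problem for gluon fusion
exactly, with the interference included and without restricting the Higgs sector
to the hMSSM.

\section{Parameter space and amplitudes of the neutral Higgs bosons}

The peak and dip in $gg\to t\bar t$ were found in \cite{gh}. Dicus, Stange and
Willenbrock \cite{dsw} explained them as a final-state interaction. Jung, Song
and Yoon \cite{jsy} classified the line shapes and located the pure dips. Later
work includes higher-order corrections \cite{nlo}, hMSSM predictions with
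detector effects \cite{depq}, and pairs of overlapping or mixing bosons
\cite{cl,bkw}. Djouadi and Ellis recently stressed that unitarity makes the Fano
profile \cite{fano} of one boson independent of its top coupling \cite{de1}.
They also studied interference in other channels \cite{de2}.

The height and depth of one purely elastic resonance can be read off from
\cite{dsw,de1}, and we do not claim that case. The papers above treat one or two
heavy bosons with specified parameters. To our knowledge, optimal limits over
all spectra, mixings and decay channels, and their counterparts at finite
resolution, have not been given.

Consider $n$ real colour-singlet spin-0 fields with real Yukawa couplings
\begin{equation}
{\cal L}=-\sum_{k=1}^n\sum_{q=t,b}\Phi_k\,\bar q\,
(y_{q+,k}+i\gamma_5\,y_{q-,k})\,q .
\end{equation}
They may also couple to any colourless particles. In the hMSSM
$y=g\,m_q/v$. The boson $A$ has only $y_{q-}$, with
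$(g_t,g_b)=(\cot\beta,\tan\beta)$. The boson $H$ has only $y_{q+}$, with
$(g_t,g_b)=(\sin\alpha/\sin\beta,\cos\alpha/\cos\beta)$.

We keep the tree-level QCD amplitude and $s$-channel Higgs exchange, with the
full propagator matrix and the top and bottom loops. These are the leading terms
when $s-M^2$ is of the order of $M\Gamma$. All results below refer to this
approximation. It omits higher orders in $\alpha_s$, squark loops, and
non-resonant Higgs corrections of relative order $y^2/16\pi^2$. It does not
describe the toponium region.

A spin-0 boson couples to four colour-singlet $J=0$ quark channels
$a=(q,\eta)$, where $\eta=\pm$ is the parity. Thus $y$ is a $4\times n$ matrix.
At partonic energy $\sqrt s$ put
\[
\tau_q=\frac{s}{4m_q^2},\qquad \beta_q=\sqrt{1-1/\tau_q},\qquad
L_q=\ln\frac{1+\beta_q}{1-\beta_q},\qquad
\rho_a=\frac{3s}{8\pi}\beta_q^{\,p_\eta},
\]
with $p_+=3$, $p_-=1$, and $\rho_a=0$ below threshold. Let
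$\rho=\operatorname{diag}(\rho_a)$. The propagator matrix $D$ is given by
\begin{equation}\label{prop}
D^{-1}=M^2-s-\Sigma(s)=X-i\gamma,\qquad
\gamma=y^T\rho\,y+\gamma_o,\qquad \gamma_o\ge0 .
\end{equation}
Here $X$ and $\gamma$ are real symmetric matrices, and $\gamma_o$ is the
absorptive part from all other channels ($WW$, $ZZ$, $hh$, $Zh$, $\tau\tau$,
invisible states, and so on). No condition is placed on $X$.

The two $J=0$ singlet gluon states also carry the label $\eta$. Their couplings
to the bosons are
\begin{gather}
F^\eta_k=\frac{\alpha_s}{8\pi}\sum_q y_{q\eta,k}\,\varphi_\eta(\tau_q),
\label{F}\\
\varphi_-(\tau)=\frac{f(\tau)}{\sqrt\tau},\qquad
\varphi_+(\tau)=\frac{1+(1-1/\tau)f(\tau)}{\sqrt\tau}.\nonumber
\end{gather}
The function $f=\arcsin^2\!\sqrt\tau$ equals $-\frac14(L-i\pi)^2$ above
threshold. For each open channel define
\begin{equation}\label{G}
G_a=\frac{\alpha_s\,\varphi_\eta(\tau_q)}{\sqrt{24\pi s\,\beta_q^{p_\eta}}},
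\qquad B_a=\im G_a,\qquad U_a=|G_a|^2 .
\end{equation}
These quantities contain no parameter of the Higgs sector.

Our input is the published result for one boson coupled to the top quark,
Eqs.~(6) and (7) of \cite{depq}; see also \cite{dsw}. Put $T=\rho_ay^2D$ and
$A_{1/2}=2\varphi_\eta/\sqrt{\tau_t}$. After angular integration the signal and
the interference are
\[
\sigma_S=\frac{\alpha_s^2|A_{1/2}T|^2}{384\pi m_t^2\beta_t^{p_\eta}}
=|G_aT|^2,\qquad
\sigma_I=\frac{\alpha_s^2L_t\re(A_{1/2}T)}{48\beta_t s}=2B_a\re(G_aT).
\]
The last equality uses $\im A_{1/2}=\pi L_t\beta_t^{p_\eta-1}/\tau_t$. Hence
$B_a$ is the QCD amplitude in channel $a$, normalised so that its square is a
cross section. This is the Cutkosky relation noted in \cite{dsw}.

With several bosons the vertices are unchanged and $D$ becomes a matrix. Let
$G^\eta$ be the four-component vector with entries $G_{q\eta}$ in the channels
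of parity $\eta$ and zeros in the others, and let $B^\eta=\im G^\eta$. The
amplitudes from the gluon state $\eta$ into the quark channels are
\begin{equation}\label{amp}
\cA^\eta=B^\eta+\rho^{1/2}y\,\psi^\eta,\qquad \psi^\eta=DF^\eta .
\end{equation}
Let $P_q$ project on the two channels of flavour $q$, and define
\begin{equation}\label{rates}
\sigma_q=\sum_\eta\|P_q\cA^\eta\|^2,\qquad
\sigma_q^0=\sum_\eta B_{q\eta}^2,\qquad
\sigma_o=\sum_\eta\psi^{\eta\dagger}\gamma_o\psi^\eta .
\end{equation}
Other partial waves and colour states are unaffected. The $gg\to q\bar q$ cross
section therefore changes by $\delta\sigma_q=\sigma_q-\sigma_q^0$. The quantity
$\sigma_o$ is the resonant cross section into all other channels, without their
loop-induced continua.

We normalise the results to the QCD cross section for $gg\to t\bar t$
\cite{comb},
\begin{equation}\label{C}
\sigma_B=\frac{\pi\alpha_s^2}{3s}\,C,\qquad
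C=\Bigl(1+\frac1{\tau_t}+\frac1{16\tau_t^2}\Bigr)L_t
-\beta_t\Bigl(\frac74+\frac{31}{16\tau_t}\Bigr).
\end{equation}
As a check, $\sigma_t^0/\sigma_B$ tends to the known singlet fraction $2/7$ at
threshold. At fixed $s$ the gluon luminosity and $\alpha_s$ cancel in such
ratios, so they apply at any collider energy. The numbers below come from direct
substitution in the formulas, with $m_t=172.5$ GeV, $m_b=5$ GeV and
$v=246.2$ GeV.

The whole parameter space can now be replaced by a set of $4\times4$ matrices.
For $s>4m_t^2$ put
\[
T=\rho^{1/2}yDy^T\rho^{1/2},\qquad S=1+2iT .
\]

\begin{lemma}
The matrix $S$ is symmetric, $\|S\|\le1$, and
\begin{equation}\label{master}
\cA^\eta=\frac{SG^\eta-\overline{G^\eta}}{2i},\qquad
\sigma_o=\frac14\sum_\eta\bigl(\|G^\eta\|^2-\|SG^\eta\|^2\bigr).
\end{equation}
Conversely, at fixed $s$ every symmetric matrix with $\|S\|\le1$ is a limit of
those of weakly coupled Higgs sectors.
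\end{lemma}

\begin{proof}
By (\ref{F}) and (\ref{G}), $F^\eta=y^T\rho^{1/2}G^\eta$. So
$\cA^\eta=\im G^\eta+TG^\eta$, which is the first formula. From
$D-D^\dagger=2iD^\dagger\gamma D$ and (\ref{prop}) we get
\[
1-S^\dagger S=4\,\rho^{1/2}y\,D^\dagger\gamma_oD\,y^T\rho^{1/2}\ge0 .
\]
This gives $\|S\|\le1$ and the second formula.

For the converse it suffices to take $\|S\|<1$. Then $T=(S-1)/2i$ is invertible.
Choose four fields with $y=\epsilon\rho^{-1/2}$, and set
\[
X=\epsilon^2\re T^{-1},\qquad
\gamma_o=\epsilon^2(-\im T^{-1}-1)
=\tfrac14\epsilon^2\,(T^\dagger)^{-1}(1-S^\dagger S)\,T^{-1}>0 .
\]
Then $D=T/\epsilon^2$, as required. For small $\epsilon$ the masses are close to
$\sqrt s$, and weak couplings to light colourless particles supply $\gamma_o$.
\end{proof}

\section{Calculation of the extreme signals of the Higgs bosons}

\subsection*{1) The top-pair channel}

This is the channel searched in \cite{atlas,cms}. Put
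$U_\eta=U_{t\eta}+U_{b\eta}$ and $U=U_++U_-$.

\begin{theorem}\label{t1}
For every Higgs sector of Section 2 and every $s>4m_t^2$,
\begin{equation}\label{env}
-\sigma_t^0\le\delta\sigma_t\le
\frac14\sum_\eta\Bigl(\sqrt{U_{t\eta}}+\sqrt{U_\eta}\Bigr)^2-\sigma_t^0 .
\end{equation}
If the bottom couplings vanish, then
\begin{equation}\label{envt}
-\sum_\eta(\im G_{t\eta})^2\le\delta\sigma_t\le\sum_\eta(\re G_{t\eta})^2 .
\end{equation}
None of these limits can be improved.
\end{theorem}

\begin{proof}
The lower limit is $\sigma_t\ge0$. The upper limit follows from (\ref{master}):
\[
2\|P_t\cA^\eta\|\le\|SG^\eta\|+|G_{t\eta}|\le\sqrt{U_\eta}+\sqrt{U_{t\eta}} .
\]
To reach the limits, let $E=\operatorname{diag}(\overline{G_a}/|G_a|)$. The
choice $S=E^2$ gives $\cA^\eta=0$. Next let $R$ act in each parity block as the
real reflection that sends $(|G_{t\eta}|,|G_{b\eta}|)$ to $(\sqrt{U_\eta},0)$.
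Then $S=-ERE$ is symmetric and unitary, and it gives equality in the upper
limit. By the Lemma both choices are limits of Higgs sectors. If the bottom
couplings vanish, the same argument applies with the bottom channels deleted.
Then $U_\eta=U_{t\eta}$, and (\ref{env}) becomes (\ref{envt}).
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{r|cccc|cc}
$\sqrt s$ & deficit & excess & excess & other &
\multicolumn{2}{c}{$\cos^2\theta_\eta$}\\
(GeV) & & ($t$ only) & ($t$ and $b$) & channels & $A$ & $H$\\ \hline
500  & 13.2 & 9.7   & 10.0 & 5.9  & 0.24  & 0.60\\
700  & 7.8  & 0.90  & 1.03 & 2.2  & 0.026 & 0.19\\
1000 & 4.4  & 0.048 & 0.11 & 1.1  & 0.009 & 0.013\\
2000 & 1.4  & 0.21  & 0.23 & 0.40 & 0.17  & 0.094\\
3450 & 0.52 & 0.21  & 0.22 & 0.19 & 0.32  & 0.25
\end{tabular}
\caption{Largest possible signals in per cent of $\sigma_B$, from Theorems
\ref{t1} and \ref{t2}. The last two columns give the phase factors, with
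$\theta_\eta=\arg G_{t\eta}$.}
\end{table}

Table 1 covers the mass range considered for $A$ in \cite{op}. For a boson that
couples only to top quarks, $\sigma\times Br$ corresponds to a Breit--Wigner
curve of height $U_{t\eta}$ at $s=M^2$. By (\ref{envt}), the true excess in that
parity channel is at most $U_{t\eta}\cos^2\theta_\eta$, however many bosons are
added. At 1 TeV this is about one per cent of the Breit--Wigner height. It
vanishes near 866 GeV for $A$ and 1165 GeV for $H$, in agreement with the pure
dips of \cite{jsy}. The excess stays small at all higher masses.

\begin{corollary}\label{c1}
For $\sqrt s\ge812$ GeV, every Higgs sector of Section 2 satisfies
$\delta\sigma_t<0.005\,\sigma_B$.
\end{corollary}

\begin{proof}
Since $2\sqrt{U_{t\eta}U_\eta}\le U_{t\eta}+U_\eta$, (\ref{env}) gives
$\delta\sigma_t/\sigma_B\le R_t+R_b$, where
\[
R_t=\frac{x^2+(\beta_tx-4/\beta_t)^2}{128\pi^2\tau_t\beta_tC},\qquad
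x=L_t^2-\pi^2,\qquad R_b=\frac{U_{b+}+U_{b-}}{2\sigma_B}.
\]
Write $L=L_t$, so that $\tau_t=\cosh^2(L/2)$ and $\beta_t=\tanh(L/2)$. In the
stated range $L\ge3$ and $\beta_t>0.905$, and (\ref{C}) gives $C\ge L-\frac74$.
The numerator of $R_t$ is at most $2(x-2)^2+16/\beta_t^2-8$. With
$L_1=\sqrt{\pi^2+2}\approx3.445$ we obtain
\[
R_t\le\frac{2(L^2-L_1^2)^2+11.54}{1143\,\tau_t\,(L-\frac74)} .
\]
On $[3,L_1]$ the right side decreases, and at $L=3$ it is below $0.0036$.

For $L>L_1$ use $1/\tau_t\le4e^{-L}$. This gives
\[
R_t\le\frac{8k(L)+0.87}{1143},\qquad
k(L)=\frac{e^{-L}(L^2-L_1^2)^2}{L-\frac74}.
\]
The function $\ln k$ is concave, because
\[
(\ln k)''=-\frac2{(L-L_1)^2}-\frac2{(L+L_1)^2}+\frac1{(L-\frac74)^2}<0 .
\]
Its derivative lies in $(0,0.03)$ at $L=5.3$ and is negative at $L=5.4$. As
$k(5.3)<0.3701$, it follows that $k<0.372$. So $R_t<0.0036$ here too.

For the bottom loop, $L_b>10.17$ and $2\beta_b^2\re f<-1$. Hence
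$|1+\beta_b^2f|\le\beta_b^2|f|$ and $U_{b+}\le U_{b-}$. Therefore
\[
R_b\le\frac1{128\pi^2C}\,\frac{(L_b^2+\pi^2)^2}{\tau_b\beta_b}.
\]
The last fraction decreases with $L_b$, since its logarithmic derivative is less
than $4/L_b-\beta_b$. At 812 GeV it is below $1.96$. With $C\ge\frac54$ we find
$R_b<0.00125$, and so $R_t+R_b<0.005$.
\end{proof}

These limits are inclusive in the scattering angle $\vartheta$. Experiments
apply angular cuts and rescale the signal and interference by factors $K_S$ and
$K_I$. Both can be included. For an acceptance $w(c)\ge0$, $c=\cos\vartheta$,
put
\[
w_S=\frac{K_S}2\int_{-1}^1w\,dc,\qquad
\kappa=\frac{K_I\beta_t}{w_SL_t}\int_{-1}^1\frac{w\,dc}{1-\beta_t^2c^2},
\]
and let $d_\eta=\bigl[U_{t\eta}+4\kappa(\kappa-1)B_{t\eta}^2\bigr]^{1/2}$.

\begin{corollary}
If the bottom couplings vanish, the best limits on the accepted, spin-summed
signal are
\[
w_S\sum_\eta\Bigl[\tfrac14\max\bigl(0,\;d_\eta\pm\sqrt{U_{t\eta}}\bigr)^2
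-\kappa^2B_{t\eta}^2\Bigr],
\]
with the plus sign for the maximum and the minus sign for the minimum.
\end{corollary}

\begin{proof}
The resonant term is isotropic, and the interference is proportional to
$1/(1-\beta_t^2c^2)$ \cite{dsw,bkw}. The accepted signal is thus
$w_S\sum_\eta(\|\kappa B^\eta+TG^\eta\|^2-\kappa^2B_{t\eta}^2)$. Write
\[
\kappa B^\eta+TG^\eta=\Bigl(\kappa B^\eta-\frac{G^\eta}{2i}\Bigr)
+\frac{SG^\eta}{2i}.
\]
The first vector has length $d_\eta/2$. The second has length at most
$\sqrt{U_{t\eta}}/2$. The triangle inequality gives the limits, and diagonal
matrices $S$ reach them.
\end{proof}

\subsection*{2) The other decay channels}

The rates into $WW$, $ZZ$ and the other colourless states cannot be chosen
independently of the quark-pair rates. Put $\sigma_Q=\sigma_t+\sigma_b$.

\begin{theorem}\label{t2}
At fixed $s>4m_t^2$, the closure of the set of pairs $(\sigma_Q,\sigma_o)$ given
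by the Higgs sectors of Section 2 is exactly the region
\begin{equation}\label{region}
\sigma_o\ge0,\qquad(\sigma_Q+\sigma_o)^2\le U\sigma_Q .
\end{equation}
In particular $\sigma_o\le U/4$, and this limit is the best possible.
\end{theorem}

\begin{proof}
Adding the rates in (\ref{master}) gives
\[
\sigma_Q+\sigma_o
=\frac12\sum_\eta\re\bigl[G^{\eta T}(\overline{G^\eta}-SG^\eta)\bigr]
=\sum_\eta\im\bigl(G^{\eta T}\cA^\eta\bigr).
\]
By the Cauchy--Schwarz inequality this is at most $\sqrt{U\sigma_Q}$. Hence
$\sigma_o\le\sqrt{U\sigma_Q}-\sigma_Q\le U/4$.

Conversely, write $\sigma_o=(1-r^2)U/4$ with $0\le r\le1$. Then (\ref{region})
says that $(1-r)^2\le4\sigma_Q/U\le(1+r)^2$. The choice $S=\zeta E^2$ with
$|\zeta|=r$ gives this $\sigma_o$ and $\sigma_Q=|1-\zeta|^2U/4$. Varying the
phase of $\zeta$ covers the interval.
\end{proof}

The values of $U/4$ are listed in Table 1. The maximum of $\sigma_o$ forces
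$\sigma_Q=U/4$. The full deficit, $\sigma_Q=0$, forces $\sigma_o=0$.

\subsection*{3) Finite resolution and the dependence on $\tan\beta$}

The limits above do not depend on the size of the couplings, because a weakly
coupled resonance is narrow but not low. A dependence on $\tan\beta$ appears at
finite resolution. We average the total change
$\delta\sigma=\delta\sigma_t+\delta\sigma_b+\sigma_o$ of the partonic cross
section with a Lorentzian:
\[
\langle\delta\sigma\rangle=\frac1\pi\int
\frac{\Delta\,\delta\sigma(s)\,ds}{(s-s_0)^2+\Delta^2},\qquad z=s_0+i\Delta .
\]
This smearing is due to Poggio, Quinn and Weinberg \cite{pqw}. The idea of
combining it with positivity at a complex frequency comes from optics
\cite{shim}. The completion of squares used below is of the type introduced by
Cherkaev and Gibiansky for lossy media \cite{cg}.

We keep $\alpha_s$ fixed. We assume that $D$ has a K\"all\'en--Lehmann
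representation, so the remote Landau pole of the resummed self-energy is
disregarded. We fix the wave-function counterterm by
$\im\Sigma(z)=\gamma(s_0)$. This defines the scheme for $y$, and for
$\Delta\to0$ it is the usual condition $\re\Sigma'(s_0)=0$. Then
\[
D(z)^{-1}=\bar M^2-s_0-i\bigl(\Delta+\gamma(s_0)\bigr),\qquad
\bar M^2=M^2-\re\Sigma(z).
\]

\begin{theorem}\label{t3}
Write $F^\eta(z)=a_\eta+ib_\eta$ with real vectors $a_\eta$ and $b_\eta$, and
put $W_0=\Delta+y^T\rho(s_0)y$. For all masses and all $\gamma_o$,
\begin{equation}\label{smear}
-\sum_\eta b_\eta^TW_0^{-1}b_\eta\le\langle\delta\sigma\rangle\le
\sum_\eta a_\eta^TW_0^{-1}a_\eta .
\end{equation}
Suppose that CP is conserved, that the sector $\eta$ contains one boson, and
that $\gamma_o=0$. This boson attains its term in the upper limit at
$\bar M^2=s_0+W_0b_\eta/a_\eta$, and its term in the lower limit at
$\bar M^2=s_0-W_0a_\eta/b_\eta$, whenever these are admissible masses.
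\end{theorem}

\begin{proof}
Let $X$ and $W$ be real symmetric matrices, and let $(X-iW)\psi=F$ with
$F=a+ib$ and $\psi=u+ir$. Then $a=Xu+Wr$ and $b=Xr-Wu$. It follows that
$a^Tr-b^Tu=\psi^\dagger W\psi$. Since $\im(F^T\psi)=a^Tr+b^Tu$, we have
\begin{equation}\label{id}
\im(F^T\psi)=2a^Tr-\psi^\dagger W\psi=2b^Tu+\psi^\dagger W\psi .
\end{equation}

First take real $s>0$. Here $W=\gamma$ and $\im F^\eta=y^T\rho^{1/2}B^\eta$,
because the loops of closed channels are real. Comparing the last form of
(\ref{id}) with (\ref{amp}) and (\ref{rates}) gives
\[
\delta\sigma(s)=\im J(s),\qquad J=\sum_\eta F^{\eta T}DF^\eta .
\]
For $s<0$, both $D$ and the products $F_j^\eta F_k^\eta$ are real, so
$\im J=0$. These products are analytic and bounded in the upper half-plane: they
vanish at the origin and fall as $\ln^4s/s$. The matrix $D$ is analytic and
bounded for $\im s\ge\epsilon>0$. Apply the Poisson formula on the line
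$\im s=\epsilon$ and let $\epsilon\to0$, which is the usual $i0$ prescription.
The result is
\[
\langle\delta\sigma\rangle=\im J(z).
\]

Now use (\ref{id}) at the point $z$, with $X=\bar M^2-s_0$ and
$W=\Delta+\gamma(s_0)$. Completing the squares gives
\begin{align*}
\im(F^T\psi)&=a^TW^{-1}a-u^TWu-(r-W^{-1}a)^TW(r-W^{-1}a),\\
\im(F^T\psi)&=-b^TW^{-1}b+r^TWr+(u+W^{-1}b)^TW(u+W^{-1}b).
\end{align*}
Since $W\ge W_0>0$, we have $W^{-1}\le W_0^{-1}$, and (\ref{smear}) follows. The
squares in the first line vanish when $XW^{-1}a=b$. Those in the second vanish
when $XW^{-1}b=-a$. For one boson these conditions give the stated masses.
\end{proof}

In the hMSSM we count $h$ as part of the background. Each parity sector then has
one boson, $H$ or $A$, with
\begin{align*}
a_\eta+ib_\eta&=\frac{\alpha_s}{8\pi v}\sum_{q=t,b}m_qg_q\,
\varphi_\eta\Bigl(\frac z{4m_q^2}\Bigr),\\
W_0&=\Delta+\frac{3s_0}{8\pi v^2}\sum_{q=t,b}m_q^2g_q^2\beta_q^{p_\eta}.
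\end{align*}
This makes (\ref{smear}) explicit at every $\tan\beta$. Because $M_H$ is tied to
$M_A$, the two bosons need not reach their extremes together.

At small $\tan\beta$ in the decoupling limit we may drop the bottom couplings
and set $|g_t|=\cot\beta$. With $\xi=8\pi v^2\Delta/(3m_t^2s_0)$, the limits
become
\begin{equation}\label{tb}
-\sum_\eta\frac{(\im\varphi_\eta)^2}{\beta_t^{p_\eta}+\xi\tan^2\beta}
\le\frac{8\pi^2C\,\langle\delta\sigma\rangle}{\sigma_B}\le
\sum_\eta\frac{(\re\varphi_\eta)^2}{\beta_t^{p_\eta}+\xi\tan^2\beta}.
\end{equation}
Here $\varphi_\eta$ is evaluated at $z/4m_t^2$, and $C$, $\beta_t$, $\sigma_B$
at $s_0$. In this case $\delta\sigma_t=\delta\sigma-\sigma_o$. The upper limit
therefore holds for the $t\bar t$ channel alone, and so does the lower limit if
$\sigma_o=0$.

Formula (\ref{tb}) extends to any number of bosons with vanishing bottom
couplings, including CP-violating mixtures. Let $y_\eta$ be the vector of top
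couplings of parity $\eta$. Then $F^\eta$ is proportional to $y_\eta$,
$W_0\ge\Delta+\rho_{t\eta}y_\eta y_\eta^T$, and
\[
y_\eta^T\bigl(\Delta+\rho_{t\eta}y_\eta y_\eta^T\bigr)^{-1}y_\eta
=\frac{\|y_\eta\|^2}{\Delta+\rho_{t\eta}\|y_\eta\|^2}.
\]
So one replaces $\cot^2\beta$ by $v^2\|y_\eta\|^2/m_t^2$ in each term. Sharing a
given coupling among several bosons cannot take the signal beyond the limits for
one boson.

\begin{table}[ht]
\centering
\begin{tabular}{r|cc|cc}
$\sqrt{s_0}$ (GeV) & $\varphi_-$ & $\varphi_+$ &
$\tan\beta=1$ & $\tan\beta=2$\\ \hline
500  & $0.990+1.746i$  & $1.057+0.970i$ & $[-1.6,\,0.85]$  & $[-0.44,\,0.24]$\\
700  & $0.340+1.892i$  & $0.658+1.418i$ & $[-1.2,\,0.12]$  & $[-0.35,\,0.035]$\\
1000 & $-0.124+1.761i$ & $0.190+1.523i$ & $[-0.79,\,0.008]$ & $[-0.24,\,0.002]$
\end{tabular}
\caption{The limits (\ref{tb}) on $\langle\delta\sigma\rangle$ in per cent of
$\sigma_B(s_0)$, valid for all Higgs masses. Here $\Delta=0.2s_0$, a half-width
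of about 10\% in mass, and $\xi=3.41$.}
\end{table}

Both limits in (\ref{tb}) grow in magnitude as $\tan\beta$ decreases. They
behave as $\cot^2\beta$ for narrow resonances and saturate when the width
exceeds the resolution. This puts the preference for small $\tan\beta$ found in
\cite{op} into a closed form. Table 2 shows, however, that the large signal is a
deficit. At $\tan\beta=2$ and 1 TeV, the limit on the deficit is about a hundred
times the limit on the excess.

\section{Conclusion}

We have replaced the point-by-point calculation of $\sigma\times Br$ in gluon
fusion by limits that hold over the whole parameter space of the hMSSM, and of
any Higgs sector produced through top and bottom loops. Equation (\ref{env})
gives the best limits on the $t\bar t$ signal, and (\ref{region}) gives the
exact joint range of the heavy-quark and other rates. Equation (\ref{smear})
gives limits at fixed couplings and finite resolution, which a single boson can
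attain. Above 812 GeV the inclusive $gg\to t\bar t$ excess is always below
0.5\%, while the deficit can reach several per cent. Around 1 TeV, searches in
this subprocess should therefore look for a deficit.

The results are leading-order statements about $s$-channel exchange. The omitted
non-resonant and higher-order corrections can exceed the smallest entries in the
tables, and rescaling by $K$-factors is not a higher-order calculation.
Bottom-quark annihilation and charged Higgs production, also computed in
\cite{op}, are not covered.

\end{document}
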